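\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\Walksat{\texttt{Walksat}}
\newcommand\PHI{\boldsymbol{\Phi}}
\newcommand\pr{\mathrm{P}}
\newcommand\Erw{\mathrm{E}}
\newcommand\eul{\mathrm{e}}
\newcommand\Bin{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf A Short Analysis of Walksat on Random Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PHI$ be a random $k$-CNF with $m$ clauses over $n$ variables, where $k$ is a large constant.
Coja-Oghlan and Frieze (SIAM J.\ Comput.\ 2014) showed that if $m/n\leq\frac1{25}\cdot2^k/k$, then with high probability \Walksat\ satisfies $\PHI$ within $\lceil n/k\rceil$ iterations.
We give a short, self-contained proof of this theorem, consisting of one bijection and two union bounds.
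The proof also raises the constant from $1/25$ to $1/4$.
\end{abstract}

\section{Introduction}

Let $\PHI$ be drawn uniformly from the $k$-CNFs with $m$ clauses over the variables $V=\{x_1,\ldots,x_n\}$.
Most algorithms that have been analyzed on $\PHI$ never revise the value of a variable, so that the unexplored part of the formula stays random.
The local search algorithm \Walksat\ of Papadimitriou~\cite{Pap} and Sch\"oning~\cite{Sch}, shown in Figure~\ref{Fig_Walksat}, is different.
It repairs one unsatisfied clause at a time by flipping a random variable of that clause.
A repair can break other clauses, and so the algorithm may come back to the same variable many times.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.9\textwidth}{
\Walksat$(\Phi,T)$, for a $k$-CNF $\Phi=\Phi_1\wedge\cdots\wedge\Phi_m$ with $\Phi_i=\Phi_{i1}\vee\cdots\vee\Phi_{ik}$:
\begin{enumerate}
\item Set every variable to true.
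\item For $t=1,\ldots,T$:
	\begin{enumerate}
	\item if all clauses are satisfied, output the current assignment and stop;
	\item draw $i_t$ uniformly from the indices of the unsatisfied clauses;
	\item draw $j_t$ uniformly from $\{1,\ldots,k\}$ and flip the variable of the literal $\Phi_{i_tj_t}$.
	\end{enumerate}
\item Report failure.
\end{enumerate}}}
\caption{Pseudocode for \Walksat.}\label{Fig_Walksat}
\end{figure}

Coja-Oghlan and Frieze~\cite{CF} overcame the resulting dependencies and proved the following theorem with $1/25$ in place of $1/4$.
The purpose of this paper is to give a much simpler proof.
As usual, `w.h.p.' means with probability tending to one as $n\to\infty$, with $k$ fixed.

\begin{theorem}\label{Thm_main}
There exists $k_0$ such that for every $k\geq k_0$ and
$$0<m/n\leq\frac14\cdot2^k/k,$$
w.h.p.\ \Walksat$(\PHI,\lceil n/k\rceil)$ returns a satisfying assignment.
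\end{theorem}

\subsection*{Related work.}
The formula $\PHI$ is satisfiable w.h.p.\ up to the density $m/n=(1-o_k(1))2^k\ln2$~\cite{AP}, where $o_k(1)\to0$ as $k\to\infty$.
Algorithms based on unit clauses reach densities of order $2^k/k$~\cite{ChaoFranco,FS}, and the algorithm \texttt{Fix} reaches $(1-o_k(1))2^k\ln k/k$~\cite{Fix}.

For \Walksat, Alekhnovich and Ben-Sasson~\cite{AB} proved a linear running time for $k=3$ and $m/n<1.63$.
Berenbrink et al.~\cite{BCCGHZ} did so for $k=2$ and all densities below the satisfiability threshold.
For large $k$, the first result was that of Coja-Oghlan, Feige, Frieze, Krivelevich and Vilenchik~\cite{CFFKV}, for densities of order $2^k/k^2$.
The order $2^k/k$ obtained in~\cite{CF} matches the non-rigorous prediction $(1+o_k(1))2^k/k$ of Semerjian and Monasson~\cite{SM}; we do not attain their constant.
Above $c\,2^k\ln^2k/k$, for a constant $c$, the algorithm needs exponential time~\cite{CHH}.

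The closest work is~\cite{CF}, which contains the only earlier proof at densities of order $2^k/k$ that we know of.
That proof exposes $\PHI$ along the run and maintains a growing set of exceptional clauses about which too much has been revealed.
It builds an assignment for these clauses by successive matchings and tracks a supermartingale.
Most of its length goes into two estimates for this process: the number of exceptional clauses, and the number of clauses all of whose positive literals have been exposed.
The second estimate depends on the first, and low densities are delegated to~\cite{CFFKV}.
Our proof has no exceptional clauses, and the count that replaces the second estimate is exactly binomial.

We keep two ideas from~\cite{CF}.
One is to charge the flipped variables to distinct clauses whose positive literals have all been flipped (Lemma~\ref{Lemma_charge}).
The other is to compare the run with an assignment that falsifies few literals of the relevant clauses.
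Comparison with a reference assignment goes back to~\cite{Pap}, and in~\cite{AB} such an assignment is obtained from the pure literal rule~\cite{BFU}, a variant of which we use in Lemma~\ref{Lemma_tame}.
The bijection in Lemma~\ref{Lemma_bijection} is a form of the method of deferred decisions; decoding by replaying a run is familiar from Moser's work on the local lemma~\cite{Moser}.
The new step is to index the variables by the order in which they are first flipped.
We use it twice: to recode the formula, and to guess the reference assignment.
No result from these papers is needed below.

\section{Preliminaries}\label{Sec_pre}

We use the model of~\cite{CF}.
A formula $\Phi$ is an array of literals $\Phi_{ij}$ indexed by the \emph{positions} $(i,j)\in[m]\times[k]$, with repetitions allowed.
The set of all $(2n)^{km}$ formulas is denoted by $\Omega$, and $\PHI$ is uniform on $\Omega$.
Thus its $km$ literals are independent and uniform.
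The literals of a clause are always counted with multiplicity.

A partial assignment $\tau:U\to\{0,1\}$ with $U\subset V$ \emph{falsifies} a literal if the variable of the literal lies in $U$ and the literal is false under $\tau$.
Throughout, let
$$\beta=2^{-16}.$$
Call $U\subset V$ \emph{tame} in $\Phi$ if some $\tau:U\to\{0,1\}$ falsifies at most $\beta k$ literals of each clause of $\Phi$.
The following lemma is the only structural property of $\PHI$ that we need.

\begin{lemma}\label{Lemma_tame}
If $k$ is a sufficiently large constant and $m/n\leq2^k/k$, then w.h.p.\ every set of at most $n/k$ variables is tame in $\PHI$.
\end{lemma}

\begin{proof}
Suppose that $U$ is an inclusion-minimal set that is not tame, of size $u\leq n/k$.
The empty set is tame, so $u\geq1$.
Call a clause \emph{heavy} if more than $\beta k$ of its literals have their variable in $U$.

Every $x\in U$ occurs with both signs in the heavy clauses.
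Otherwise, take an assignment showing that $U\setminus\{x\}$ is tame, and extend it to $x$ so that all occurrences of $x$ in heavy clauses are true.
No heavy clause gains a falsified literal, and in any other clause at most $\beta k$ literals receive a value at all.
So $U$ would be tame.

Let $h$ be the number of heavy clauses, and let $s$ be the number of positions in these clauses whose variable lies in $U$.
Then $2u\leq s\leq kh$ and $s\geq\beta kh$.
Consequently,
$$h\geq2u/k\qquad\text{and}\qquad s=\tfrac34s+\tfrac14s\geq\tfrac32u+\tfrac14\beta kh.$$
Fix $u$ and $h\geq 2u/k$.
There are at most $(\eul n/u)^u$ choices for $U$, at most $(\eul m/h)^h\leq(2^{k+1}n/u)^h$ choices for the $h$ clauses, and at most $2^{kh}$ choices for the set of positions.
The probability that $s$ given positions all hold variables from $U$ is $(u/n)^s$.
Hence a configuration with parameters $u,h$ exists with probability at most
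$$\left[\eul\,(u/n)^{1/2}\right]^u\cdot\left[2^{2k+1}(u/n)^{\beta k/4-1}\right]^h.$$
As $u/n\leq1/k$, both square brackets are at most $1/2$ when $k$ is large enough.
Summing over $h\geq1$ and then over $u$ bounds the failure probability by
$$\sum_{1\leq u\leq n/k}\left[\eul\,(u/n)^{1/2}\right]^u.$$
The $u$th term is at most $2^{-u}$, and it tends to zero for fixed $u$ as $n\to\infty$.
So the sum is $o(1)$.
\end{proof}

\section{Outline of the analysis}\label{Sec_outline}

\emph{From here on, $T\geq1$ and $1\leq f\leq n$ are integers, and $F$ is the set of variables that are flipped at least once in a run of \Walksat\ with at most $T$ iterations.}

\medskip
The algorithm fails precisely when it performs $T$ flips.
In that case it either flips many different variables, or it flips a small set of variables over and over.
We rule out the two possibilities separately.

For the first, the randomness of the formula suffices.
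To flip $f$ different variables, \Walksat\ needs $f$ clauses whose positive literals all lie among these variables.
For a \emph{fixed} set of $f$ variables, the number of such clauses is binomial.
In Section~\ref{Sec_few} we show that it has the same distribution for the set that the algorithm selects, which gives the following bound.

\begin{proposition}\label{Prop_few}
In a run of \Walksat$(\PHI,T)$ we have
$$\pr\left[|F|\geq f\right]\leq\pr\left[\Bin\left(m,2^{-k}(1+f/n)^k\right)\geq f\right].$$
\end{proposition}

For the second possibility, the randomness of the algorithm suffices.
Suppose that $\tau$ shows $F$ to be tame.
About half of the repeated flips of a variable move it away from its value under $\tau$, and each such flip selects one of the few literals that $\tau$ falsifies.
This ought to be rare.
The obstacle is that $F$ and $\tau$ depend on the entire run, and a union bound over all possible sets $F$ is too expensive.
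However, it is enough to guess the values of $\tau$ in the order in which the run meets the variables, and there are only $2^f$ such guesses.
In Section~\ref{Sec_repeat} we turn this into a proof of the following.

\begin{proposition}\label{Prop_repeat}
Let $\Phi$ be a fixed formula in which every set of fewer than $f$ variables is tame.
Then
$$\pr\left[\Walksat(\Phi,T)\text{ fails and }|F|<f\right]\leq2^{f+T}\beta^{T/2-f}.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main} (assuming Propositions~\ref{Prop_few} and~\ref{Prop_repeat})]
Take $T=\lceil n/k\rceil$ and $f=\lceil0.4\,n/k\rceil$.
Since $\eul^{0.4}<3/2$, for large $n$ the binomial variable in Proposition~\ref{Prop_few} has mean
$$m2^{-k}(1+f/n)^k\leq\frac n{4k}\exp(0.4+k/n)\leq0.375\,\frac nk.$$
Its variance is at most its mean, so Chebyshev's inequality gives $\pr[|F|\geq f]=O(k/n)=o(1)$.
By Lemma~\ref{Lemma_tame}, w.h.p.\ $\PHI$ meets the hypothesis of Proposition~\ref{Prop_repeat}.
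Therefore,
\[
\pr\left[\Walksat(\PHI,T)\text{ fails}\right]\leq o(1)+2^{f+T}\beta^{T/2-f}=o(1)+2^{17f-7T}\leq o(1)+2^{17-0.2n/k}=o(1).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{Prop_few}}\label{Sec_few}

\emph{In this section the random choices of the algorithm are fixed, and only the formula varies.}

\medskip
To be precise, draw $j_1,\ldots,j_T\in[k]$ and $\xi_1,\ldots,\xi_T\in[0,1)$ in advance, uniformly and independently of each other and of $\PHI$.
If $N\geq1$ clauses are unsatisfied at the start of iteration $t$, let $i_t$ be the $(\lfloor\xi_tN\rfloor+1)$th smallest of their indices.
It suffices to prove the proposition for each fixed value of $(j_t,\xi_t)_{t\leq T}$.
The run is then a function of the formula.

Given $\Phi\in\Omega$, list all $n$ variables as $y_1,\ldots,y_n$: first those of $F$, in the order of their first flips, and then the others, by increasing index.
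Let $X(\Phi)$ be the number of indices $i$ such that every positive literal of $\Phi_i$ belongs to $\{y_1,\ldots,y_f\}$.

\begin{lemma}\label{Lemma_charge}
If $|F|\geq f$, then $X(\Phi)\geq f$.
\end{lemma}

\begin{proof}
Cut off the run right after the first flip of $y_f$.
For $a\in[f]$ let $t_a$ be the last time at which $y_a$ is flipped in this truncated run.
The literal selected at time $t_a$ becomes true and stays true, so its clause is not selected again.
Hence the $f$ indices $i_{t_1},\ldots,i_{t_f}$ are distinct.
Each of these clauses was unsatisfied when it was selected, and at that moment all variables outside $\{y_1,\ldots,y_f\}$ were still true.
Thus each of them is counted by $X(\Phi)$.
\end{proof}

Now obtain $\Phi^*\in\Omega$ from $\Phi$ by replacing every \emph{positive} literal $y_a$ with $x_a$, simultaneously for all $a\in[n]$.
The negative literals are left as they are.
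We never run the algorithm on $\Phi^*$; it serves only as an encoding of $\Phi$.

\begin{lemma}\label{Lemma_bijection}
The map $\Phi\mapsto\Phi^*$ is a bijection from $\Omega$ to itself.
\end{lemma}

\begin{proof}
As $\Omega$ is finite, it is enough to prove injectivity.
Let $\Phi^*=\Psi^*$.
We show by induction that the runs on $\Phi$ and $\Psi$ perform the same flips.
Suppose that they have done so up to the start of some iteration.
Then they have the same current assignment, and their two lists begin with the same variables $y_1,\ldots,y_l$, namely those flipped so far.
At any position $(i,j)$ there are three cases.
\begin{itemize}
\item If $\Phi^*_{ij}$ is negative, then $\Phi_{ij}=\Psi_{ij}=\Phi^*_{ij}$.
\item If $\Phi^*_{ij}=x_a$ with $a\leq l$, then $\Phi_{ij}=\Psi_{ij}=y_a$.
\item If $\Phi^*_{ij}=x_a$ with $a>l$, then $\Phi_{ij}$ and $\Psi_{ij}$ are positive literals whose variables have not yet been flipped. So both are true.
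\end{itemize}
It follows that $\Phi_i$ is unsatisfied if and only if $\Psi_i$ is, and that $\Phi_i=\Psi_i$ for every such $i$.
Hence either both runs stop, or both flip the same variable next.
This completes the induction.

The two formulas therefore have the same list $y_1,\ldots,y_n$, and undoing the replacement gives $\Phi=\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_few}]
By Lemma~\ref{Lemma_bijection}, $\PHI^*$ is uniform on $\Omega$.
Moreover, $X(\PHI)$ is the number of clauses of $\PHI^*$ that use only the $n+f$ literals $\bar x_1,\ldots,\bar x_n,x_1,\ldots,x_f$.
So $X(\PHI)$ has distribution $\Bin(m,((n+f)/(2n))^k)$, and Lemma~\ref{Lemma_charge} yields the claim.
\end{proof}

\section{Proof of Proposition~\ref{Prop_repeat}}\label{Sec_repeat}

\emph{In this section $\Phi$ is a fixed formula as in Proposition~\ref{Prop_repeat}, and probabilities refer to the choices of the algorithm.}

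\medskip
Let $b\in\{0,1\}^f$.
If $y_1,\ldots,y_l$ are the variables flipped \emph{before} time $t$, in the order of their first flips, define the partial assignment $\tau_{b,t}$ by
$$\tau_{b,t}(y_a)=b_a\qquad\text{for }1\leq a\leq\min\{l,f\}.$$
Call $t\in[T]$ a \emph{$b$-mistake} if a flip is performed at time $t$ and
\begin{description}
\item[M1.] $\tau_{b,t}$ falsifies at most $\beta k$ literals of the selected clause $\Phi_{i_t}$, and
\item[M2.] $\tau_{b,t}$ falsifies the selected literal $\Phi_{i_tj_t}$.
\end{description}

\begin{lemma}\label{Lemma_rare}
For any $b\in\{0,1\}^f$ and $I\subset[T]$, the probability that every $t\in I$ is a $b$-mistake is at most $\beta^{|I|}$.
\end{lemma}

\begin{proof}
Condition on the run up to the moment just before $j_t$ is drawn, assuming that it gets this far.
This determines the earlier $b$-mistakes, $\tau_{b,t}$ and $i_t$, and hence whether {\bf M1} holds.
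If it does, then at most $\beta k$ of the $k$ equally likely values of $j_t$ satisfy {\bf M2}.
So, whatever the past, $t$ is a $b$-mistake with probability at most $\beta$.
Multiply these bounds over $t\in I$.
\end{proof}

\begin{lemma}\label{Lemma_many}
If the run fails and $|F|<f$, then for some $b\in\{0,1\}^f$ there are at least $T/2-f$ $b$-mistakes.
\end{lemma}

\begin{proof}
The set $F$ is tame; let $\tau:F\to\{0,1\}$ be an assignment that shows this.
Choose $b$ with $b_a=\tau(y_a)$ for all $a\leq|F|$.
Then every $\tau_{b,t}$ is a restriction of $\tau$, so {\bf M1} holds at all times.

Suppose that at time $t$ a previously flipped variable $x$ is flipped to the value $1-\tau(x)$.
The flip makes the selected literal true, so this literal is false under $\tau$.
Since $x$ is in the domain of $\tau_{b,t}$, {\bf M2} holds and $t$ is a $b$-mistake.

Let $d_x$ be the number of flips of $x\in F$.
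The value of $x$ alternates, so among its last $d_x-1$ flips at least $\lfloor(d_x-1)/2\rfloor\geq d_x/2-1$ set it to $1-\tau(x)$.
As the run fails, $\sum_{x\in F}d_x=T$.
Hence the number of $b$-mistakes is at least $T/2-|F|\geq T/2-f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_repeat}]
If the run fails and $|F|<f$, then by Lemma~\ref{Lemma_many} there are $b\in\{0,1\}^f$ and $I\subset[T]$ with $|I|\geq T/2-f$ such that every $t\in I$ is a $b$-mistake.
There are at most $2^{f+T}$ pairs $(b,I)$, and by Lemma~\ref{Lemma_rare} each has this property with probability at most $\beta^{T/2-f}$.
The union bound completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D.~Achlioptas, Y.~Peres: The threshold for random $k$-SAT is $2^k\log2-O(k)$. J.\ Amer.\ Math.\ Soc.\ {\bf17} (2004) 947--973.

\bibitem{AB} M.~Alekhnovich, E.~Ben-Sasson: Linear upper bounds for random walk on small density random 3-CNFs. SIAM J.\ Comput.\ {\bf36} (2007) 1248--1263.

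\bibitem{BCCGHZ} P.~Berenbrink, A.~Coja-Oghlan, C.~Cooper, T.~G\"otte, L.~Hintze, P.~Zakharov: WalkSAT is linear on random 2-SAT. arXiv:2412.04156.

\bibitem{BFU} A.~Broder, A.~Frieze, E.~Upfal: On the satisfiability and maximum satisfiability of random 3-CNF formulas. Proc.\ 4th SODA (1993) 322--330.

\bibitem{ChaoFranco} M.-T.~Chao, J.~Franco: Probabilistic analysis of a generalization of the unit-clause literal selection heuristics for the $k$-satisfiability problem. Inform.\ Sci.\ {\bf51} (1990) 289--314.

\bibitem{Fix} A.~Coja-Oghlan: A better algorithm for random $k$-SAT. SIAM J.\ Comput.\ {\bf39} (2010) 2823--2864.

\bibitem{CFFKV} A.~Coja-Oghlan, U.~Feige, A.~Frieze, M.~Krivelevich, D.~Vilenchik: On smoothed $k$-CNF formulas and the Walksat algorithm. Proc.\ 20th SODA (2009) 451--460.

\bibitem{CF} A.~Coja-Oghlan, A.~Frieze: Analyzing Walksat on random formulas. SIAM J.\ Comput.\ {\bf43} (2014) 1456--1485; arXiv:1106.0120.

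\bibitem{CHH} A.~Coja-Oghlan, A.~Haqshenas, S.~Hetterich: Walksat stalls well below satisfiability. SIAM J.\ Discrete Math.\ {\bf31} (2017) 1160--1173.

\bibitem{FS} A.~Frieze, S.~Suen: Analysis of two simple heuristics on a random instance of $k$-SAT. J.\ Algorithms {\bf20} (1996) 312--355.

\bibitem{Moser} R.~Moser: A constructive proof of the Lov\'asz local lemma. Proc.\ 41st STOC (2009) 343--350.

\bibitem{Pap} C.~Papadimitriou: On selecting a satisfying truth assignment. Proc.\ 32nd FOCS (1991) 163--169.

\bibitem{Sch} U.~Sch\"oning: A probabilistic algorithm for $k$-SAT and constraint satisfaction problems. Proc.\ 40th FOCS (1999) 410--414.

\bibitem{SM} G.~Semerjian, R.~Monasson: A study of pure random walk on random satisfiability problems with ``physical'' methods. Proc.\ 6th SAT (2003) 120--134.

\end{thebibliography}

\end{document}
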